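# The three-dimensional Cahn–Hilliard–Keller–Segel system does not blow up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Cahn–Hilliard–Keller–Segel model of tumor growth with the Flory–Huggins potential is globally well posed in three dimensions. The chemotactic coefficient and the data may be arbitrarily large, and no logistic damping is needed. At positive times the nutrient obeys an $L^\infty$ bound that depends on its mass but on none of its other norms. Previous global regularity results in three dimensions required a damping term that dominates the chemotaxis. We also prove uniqueness for nonlinear mass sources.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, connected domain. We study the tumor growth model of Rocca, Schimperna and Signori [9]:

$$
\begin{aligned}
\varphi_t&=\operatorname{div}(\mathfrak m(\varphi,\sigma)\nabla\mu)+S(\varphi,\sigma),\\
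\mu&=-\Delta\varphi+\xi-\lambda\varphi-\chi\sigma,\qquad \xi\in\partial F(\varphi),\\
\sigma_t&=\Delta\sigma-\chi\operatorname{div}(\sigma\nabla\varphi)+b(\varphi,\sigma),
\end{aligned}
\tag{1.1}
$$

with homogeneous Neumann conditions for $\varphi,\mu,\sigma$. Here $\varphi\in[-1,1]$ is the tumor phase and $\sigma\ge0$ is the nutrient concentration. The main example of $F$ is the Flory–Huggins entropy
$$F(r)=(1+r)\log(1+r)+(1-r)\log(1-r).$$

### 1.1. Previous results

In the classical three-dimensional Keller–Segel system, the same cross-diffusion term causes blow-up for arbitrarily small mass [13]. The authors of [9] therefore assume a logistic source $b=\beta(\varphi)(\kappa_0\sigma-\kappa_\infty\sigma^p)$ with $\beta\ge b_0>0$. They describe this damping as "probably unavoidable mathematically". To my knowledge, the best results in three dimensions are the following.

- **With damping.** Global weak solutions exist for $p\in[8/5,2]$, and global regularity holds for $p=2$ if $\chi^2<2\kappa_\infty b_0$ [9]. Schimperna and Segatti [11] prove well-posedness and construct an attractor when $S=0$, the damping is at least $\kappa\sigma^2$, and $\chi^2\le3\kappa$. Giorgini, He and Wu [4] construct weak solutions with quadratic damping and a fluid coupling.
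- **Without damping.** Schimperna [10] constructs weak solutions for a weakened, sublinear sensitivity. For (1.1) with $S=0$, Lasarzik, Rocca and Schimperna [6] obtain global very weak solutions, local strong solutions, and weak–strong uniqueness. They write that "even for very smooth initial data, we do not expect that additional regularity (or parabolic smoothing) properties for $\sigma$ could be proved".
- **Nonlinear mass sources.** For nonlinear $S$, the uniqueness theorem of [9] assumes $F''(\varphi)\in L^2$, which is verified there only in two dimensions. This obstacle is also noted in [6].

In two dimensions, boundedness without damping was proved by Giorgini, He and Wu [5].

### 1.2. New results

We assume the following, for some $K\ge1$.

**(H1)** $F$ is convex and continuous on $[-1,1]$, of class $C^2$ on $(-1,1)$, and $+\infty$ outside $[-1,1]$. Moreover $F(0)=0\le F\le K$ on $[-1,1]$. The constants $\lambda\ge0$ and $\chi\ne0$ are arbitrary.

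**(H2)** $\mathfrak m$ is continuous and lies between two positive constants. The mass source is $S=-m\varphi+h(\varphi,\sigma)$, where either $m=h=0$, or $h$ is Lipschitz and $\sup|h|<m$.

**(H3)** $b$ is locally Lipschitz on $[-1,1]\times[0,\infty)$, and
$$-K(\sigma+\sigma^2)\le b\le K(1+\sigma).\tag{1.2}$$

These hypotheses cover the Flory–Huggins and double obstacle potentials. They allow $b\equiv0$, linear growth, and all the source terms of [9].

Write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm and $\bar v$ for the mean of $v$. Set $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_nv=0\}$. A **bounded solution** on a compact interval $J$ is a quadruple with

$$
\begin{gathered}
\varphi\in L^\infty(J;V)\cap L^2(J;W)\cap H^1(J;V'),\qquad \mu\in L^2(J;V),\qquad \xi\in L^2(\Omega\times J),\\
0\le\sigma\in L^\infty(\Omega\times J)\cap L^2(J;V)\cap H^1(J;V'),
\end{gathered}
\tag{1.3}
$$

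that satisfies the second line of (1.1) almost everywhere and the other two lines in $V'$.

**Theorem A.** *Assume (H1)–(H3). Let $\varphi_0\in V$ with $|\varphi_0|\le1$ and $|\bar\varphi_0|<1$.*

**(a) No blow-up.** *For every $0\le\sigma_0\in L^\infty(\Omega)$ there is a global solution with data $(\varphi_0,\sigma_0)$ that is a bounded solution on every $[0,T]$.*

**(b) Universal bound.** *Let $\tau\in(0,1]$, $t\ge\tau$ and $M>0$. Every bounded solution on $[0,t]$ with $\|\sigma\|_1\le M$ on $[t-\tau,t]$ satisfies*
$$\|\sigma(t)\|_\infty\le C.$$
*The constant depends only on $\tau$, $M$, $\bar\varphi_0$, $\Omega$ and the coefficients of (1.1).*

**(c) Smoothing.** *If $\sigma_0\ge0$ and only $\sigma_0\log(1+\sigma_0)\in L^1(\Omega)$, there is a global solution that is a bounded solution on every $[\tau,T]\subset(0,\infty)$. As $t\downarrow0$, it satisfies $\varphi(t)\to\varphi_0$ in $L^2$ and $\sigma(t)\rightharpoonup\sigma_0$ in $L^1$.*

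**(d) Uniqueness and strong regularity.** *If $\mathfrak m\equiv1$, bounded solutions are uniquely determined by their initial data. On every $J=[\tau,T]\subset(0,\infty)$, the solutions in (a) and (c) satisfy*
$$
\begin{gathered}
\varphi\in W^{1,\infty}(J;V')\cap H^1(J;V)\cap L^\infty(J;W^{2,6}),\qquad \mu\in L^\infty(J;V),\qquad \xi\in L^\infty(J;L^6),\\
\sigma\in W^{1,\infty}(J;L^2)\cap H^1(J;V)\cap L^\infty(J;W)\cap L^2(J;W^{2,6}).
\end{gathered}
$$

The mass of $\sigma$ stays bounded if $b\le0$, or if $b\le K-c\sigma$ for some $c>0$. In these cases the solution in (a) satisfies $\sup_{t\ge0}\|\sigma(t)\|_\infty<\infty$. This includes $b\equiv0$ and the logistic sources of [9].

**Corollary.** *The local strong solutions of [6, Theorem 2.5] in three dimensions are global. For such data, under the hypotheses of the weak–strong uniqueness theorem [6, Theorem 2.6], the very weak solution of [6] is therefore unique and strong for all time.*

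The core of the paper is the following estimate. It does not use the evolution equation for $\varphi$, and it will be applied with $g=\mu+\lambda\varphi$.

**Theorem B.** *Assume (H1), $\chi>0$ and $T\in(0,1]$. Let $\sigma$ be as in (1.3) with $J=[0,T]$, and let $\varphi\in L^2(J;W)$ and $\xi\in L^2(\Omega\times J)$. Suppose that*
$$\sigma_t=\Delta\sigma-\chi\operatorname{div}(\sigma\nabla\varphi)+b\ \text{ in }V',\qquad-\Delta\varphi+\xi=\chi\sigma+g,\qquad\xi\in\partial F(\varphi),\tag{1.4}$$
*where $b=b(x,t)$ is measurable and satisfies (1.2). If*
$$\sup_{t\in J}\|\sigma(t)\|_1\le K\qquad\text{and}\qquad\|g\|_{L^2(J;L^6)}\le K,$$
*then $\|\sigma(T)\|_\infty\le C(\Omega,\chi,K,T)$.*

We do not treat potentials that are unbounded at $\pm1$ or a variable nutrient mobility. We also do not claim that $\varphi$ is strictly separated from $\pm1$. For the logarithmic potential in three dimensions, instantaneous separation appears to be open even when $\chi=0$.

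### 1.3. Idea of the proof

The free energy is supercritical for the Keller–Segel scaling $\sigma\mapsto r^2\sigma(rx,r^2t)$. The constraint $|\varphi|\le1$, however, is scale invariant. We exploit it in four steps.

1. The function $(1-\varphi)^2$ is subharmonic up to a subcritical error, and $\chi\sigma\nabla\varphi$ is essentially the divergence of a stress tensor. Together these give the critical bound $\int_{B_r}\sigma\le Cr$.
2. Call a scale $r$ *occupied* if $\sigma\gtrsim r^{-2}$ on a fixed fraction of the parabolic cylinder of radius $r$. At an unoccupied scale, the scaled Dirichlet energy of $\varphi$ decays.
3. Each occupied scale uses up a fixed part of the finite range of $(1-\varphi)^2$, unless $\varphi$ is already close to $1$. So many occupied scales force $\varphi\approx1$, and then the scaled energy is small as well.
4. Smallness propagates to all smaller scales. This gives the subcritical bound $\int_{B_r}\sigma\le Cr^{1+\alpha}$, and boundedness follows.

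Several of the tools are classical. The stress identity is the Korteweg identity of two-phase flow, and it plays the role of the symmetrization used for Keller–Segel systems [12]. Testing with small powers and logarithms goes back to Moser [7], and a logarithmic estimate for (1.1) appears in [6]. Harmonic replacement is used in the manner of Morrey and Campanato.

## 2. Standard tools

By convexity, $\xi\in\partial F(\varphi)$ implies $|\varphi|\le1$ and
$$\xi\,(k-\varphi)\le F(k)-F(\varphi)\le K\qquad\text{for all }k\in[-1,1].\tag{2.1}$$

For $x_0\in\overline\Omega$ put $D_r=\Omega\cap B_r(x_0)$. In this section the constants depend only on $\Omega$, and $r\le r_0$ for a small $r_0=r_0(\Omega)\le1$.

**(T1) Heat kernel** [2, 3]. Let $P_s$ be the Neumann heat semigroup and $\Gamma$ its kernel. For $0<s\le2$ and $j=0,1,2$,
$$|\nabla_y^j\Gamma(s,x,y)|\le Cs^{-(3+j)/2}e^{-c|x-y|^2/s}.$$
Moreover $\Gamma(s,x,y)\ge cs^{-3/2}$ if $|x-y|^2\le s\le2$.

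**(T2) Cutoffs.** There is a smooth $\eta:\overline\Omega\to[0,1]$ with $\eta=1$ on $D_r$, $\eta=0$ on $\Omega\setminus D_{6r}$, $\partial_n\eta=0$, and $|\nabla^j\eta|\le Cr^{-j}$ for $j=1,2$.

To construct it, let $\eta_0$ be a standard cutoff for $B_r\subset B_{2r}$ and let $\mathcal R$ be the normal reflection across $\partial\Omega$. Take $\eta=\Theta(\eta_0+\eta_0\circ\mathcal R)$, where $\Theta$ is smooth and nondecreasing, $\Theta(0)=0$, and $\Theta=1$ on $[1,\infty)$.

**(T3) Poincaré inequality and harmonic replacement.** The Poincaré inequality holds on $D_r$ with constant $Cr$. Functions $z\in V$ that vanish outside $D_r$ satisfy $\|z\|_6\le C\|\nabla z\|_2$.

Given $\varphi\in V$ with $|\varphi|\le1$, let $\varphi^*$ minimize the Dirichlet integral among functions in $V$ that equal $\varphi$ outside $D_r$. Put $z=\varphi-\varphi^*$. Truncation shows $|\varphi^*|\le1$. Thus
$$|z|\le2,\qquad\int|\nabla z|^2=\int\nabla\varphi\cdot\nabla z\le\int_{D_r}|\nabla\varphi|^2,\qquad-\xi z\le K\ \text{ if }\xi\in\partial F(\varphi).\tag{2.2}$$
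The function $\varphi^*$ is harmonic in $D_r$ and satisfies the Neumann condition on $\partial\Omega\cap B_r$. The interior and boundary gradient estimates give
$$\int_{D_s}|\nabla\varphi|^2\le C\Big(\frac sr\Big)^3\int_{D_r}|\nabla\varphi|^2+2\int|\nabla z|^2\qquad(0<s\le r).\tag{2.3}$$

**(T4) Elliptic regularity.** Let $\varphi\in W$, $\xi\in\partial F(\varphi)$ and $f=-\Delta\varphi+\xi\in L^6$. Then
$$\|\xi_\pm\|_6\le C+\|f_\pm\|_6,\qquad\|\varphi\|_{W^{2,6}}\le C(1+\|f\|_6),\qquad\|\nabla\varphi\|_\infty^3\le C(1+\|f\|_6)^2.$$

Indeed, let $F_\epsilon$ be the Moreau–Yosida approximation of $F$ [1]. Solve the Neumann problem $-\Delta\varphi_\epsilon+\varphi_\epsilon+F_\epsilon'(\varphi_\epsilon)=f+\varphi$, test with $\pm(F_\epsilon'(\varphi_\epsilon))_\pm^5$, and let $\epsilon\to0$. This gives the first bound. The second is linear elliptic regularity. The third follows from $\|\nabla\varphi\|_\infty\le C\|\varphi\|_{W^{2,6}}^{2/3}\|\varphi\|_\infty^{1/3}$.

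## 3. Proof of Theorem B

In this section constants depend only on $\Omega,\chi,K,T$. The qualitative boundedness of $\sigma$ is used only to justify the computations.

Decrease $r_0$ so that $r_0^2\le T/2$. Fix $x_0\in\overline\Omega$ and $t_0\in[T/2,T]$, and set
$$I_r=[t_0-r^2,t_0],\qquad Q_r=D_r\times I_r,\qquad\gamma(t)=1+\|g(t)\|_6.$$
Then $\int_0^T\gamma^2\le C$ and $\int_{I_r}\gamma\le Cr$. Put
$$w=1-\varphi\in[0,2],\qquad q=|\nabla\varphi|^2+\chi\sigma w\ge0.$$
For $r\le r_0$ define
$$d(r,t)=\frac1r\int_{D_r}q(t),\qquad e(r)=\frac1{r^3}\iint_{Q_r}|\nabla\varphi|^2,\qquad E(r)=\sup_{r\le s\le r_0}\frac rs\big(e(s)+s^{1/4}\big).$$

### 3.1. Scale-invariant bounds

**Lemma 1.** *For almost every $t$ the following hold.*

*(i) For all $v\in V$,*
$$\int|\nabla\varphi|^2v^2\le16\int|\nabla v|^2+C\gamma\,\|v^2\|_{6/5}.$$

*(ii) If $\rho_1\le\rho\le r_0$ and $0<\rho_{j+1}\le\rho_j/2$, then*
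$$\sum_jd(\rho_j,t)\le C\,(P_{2\rho^2}w^2)(x_0)+C\gamma\rho^{3/2}\le C(1+\gamma\rho^{3/2}).$$

*Proof.* We have $\Delta(w^2/2)=|\nabla\varphi|^2+w(\chi\sigma+g-\xi)$, and $w\xi\le K$ by (2.1). Hence
$$q\le\Delta(w^2/2)+K+2|g|.\tag{3.1}$$
For (i), multiply by $v^2$, integrate by parts, and use
$$|2wv\nabla w\cdot\nabla v|\le\tfrac12|\nabla\varphi|^2v^2+8|\nabla v|^2.$$

For (ii), apply $P_s$ to (3.1). Since $w^2\in W$ and $P_s|g|\le Cs^{-1/4}\|g\|_6$,
$$P_sq\le\tfrac12\,\partial_sP_sw^2+C\gamma s^{-1/4}.$$
Evaluate at $x_0$ and integrate over $0<s<2\rho^2$. By (T1),
$$d(\rho_j,t)\le C\int_{\rho_j^2}^{2\rho_j^2}(P_sq)(x_0)\,ds,$$
and these intervals are disjoint. ∎

Taking $v=1$ in (i) gives $\|\nabla\varphi(t)\|_2^2\le C\gamma(t)$. Taking a single radius in (ii) and averaging over $I_r$ gives $e(r)\le C$. Therefore, for some constant $C_0$,
$$r^{1/4}\le E(r)\le C_0,\qquad e(s)\le E(s)\le\frac sr\,E(r)\qquad(r\le s\le r_0).\tag{3.2}$$

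**Lemma 2.** *For $r\le r_0$,*
$$\sup_{t\in I_r}\int_{D_r}\sigma(t)+\iint_{Q_r}b_-\le C\,r\,E(r).$$

*Proof.* We have $\nabla F(\varphi)=\xi\nabla\varphi$. To see this, truncate $\varphi$ at $\pm(1-1/n)$, let $n\to\infty$, and use that $\nabla\varphi=0$ almost everywhere on $\{|\varphi|=1\}$.

Let $\psi$ be smooth with $\partial_n\psi=0$. Substituting $\chi\sigma=-\Delta\varphi+\xi-g$ and integrating by parts gives
$$\chi\int\sigma\nabla\varphi\cdot\nabla\psi=\int\Big[\nabla^2\psi(\nabla\varphi,\nabla\varphi)-\big(\tfrac12|\nabla\varphi|^2+F(\varphi)\big)\Delta\psi-g\nabla\varphi\cdot\nabla\psi\Big].\tag{3.3}$$
The boundary terms vanish because $\partial_n\varphi=\partial_n\psi=0$.

Fix $t_1\in I_r$. For $t_0-r_0^2\le t\le t_1$ put
$$\psi(y,t)=e^{K(t_1-t)}\,\Gamma(r^2+t_1-t,x_0,y),\qquad\varrho(y,t)=\max\{r,\ |y-x_0|,\ (t_0-t)^{1/2}\}.$$
Then $\psi_t+\Delta\psi=-K\psi$, and $|\nabla^j\psi|\le C\varrho^{-3-j}$ for $j\le2$ by (T1). From (1.2), (3.3) and Young's inequality,
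$$\frac d{dt}\int\sigma\psi+\int b_-\psi\le C+C\int\Big[(1+|\nabla\varphi|^2)\varrho^{-5}+g^2\varrho^{-3}\Big].$$

We integrate over $[t_0-r_0^2,t_1]$. At the initial time, $\int\sigma\psi\le C$. Next,
$$\iint\varrho^{-5}\le\frac1r\iint\varrho^{-4}\le\frac Cr,\qquad\iint g^2\varrho^{-3}\le\int\gamma^2\,\|\varrho^{-3}\|_{3/2}\,dt\le\frac Cr.$$
A dyadic decomposition and (3.2) give
$$\iint|\nabla\varphi|^2\varrho^{-5}\le C+C\sum_{k\ge0,\ 2^kr\le r_0}(2^kr)^{-2}e(2^kr)\le C+Cr^{-2}E(r).$$
Since $r\le E(r)$, we obtain
$$\int\sigma(t_1)\psi(t_1)+\int_{t_0-r_0^2}^{t_1}\int b_-\psi\le Cr^{-2}E(r).$$
Finally, $\psi(t_1)\ge cr^{-3}$ on $D_r$. When $t_1=t_0$, we also have $\psi\ge cr^{-3}$ on $Q_r$. ∎

### 3.2. Decay at unoccupied scales

For large $\chi$, Lemma 1(i) is too weak to close an $L^p$ estimate for $\sigma$ with $p>1$. It does close an estimate for a small power. It is essential that the resulting bound is linear in $E(r)$.

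Put $p=1/(2+5\chi)$. At a given scale $r$ we write
$$u=r^2\sigma,\qquad v=(1+u)^{p/2}-1.$$

**Lemma 3.** *If $6r\le r_0$, then*
$$\iint_{Q_r}\big(|\nabla v|^2+v^2|\nabla\varphi|^2\big)\le Cr^3E(r).$$

*Proof.* In this proof, double integrals are over $D_{6r}\times I_r$. By Lemma 2 and (3.2),
$$\sup_{I_r}\int_{D_{6r}}u+\iint\big(|\nabla\varphi|^2+r^{-2}u+r^2b_-\big)\le Cr^3E(r).\tag{3.4}$$
Let $\Phi(u)=((1+u)^p-1)/p$. Since $p\le1/2$,
$$0\le\Phi\le u,\qquad0<\Phi'\le1,\qquad(u\Phi')^2\le u,\qquad v^2\le u,\qquad v^{12/5}\le u.$$
With $\eta$ from (T2),
$$
\begin{aligned}
\frac d{dt}\int\Phi(u)\eta^2={}&(1-p)\int(1+u)^{p-2}\big(|\nabla u|^2-\chi u\nabla\varphi\cdot\nabla u\big)\eta^2\\
&+\int\Phi\,\Delta(\eta^2)+\chi\int u\Phi'\,\nabla\varphi\cdot\nabla(\eta^2)+r^2\int b\,\Phi'\eta^2.
\end{aligned}
$$
Integrate over $I_r$. By (3.4), the left side contributes at most $Cr^3E(r)$, and the second line contributes at least $-Cr^3E(r)$. By Young's inequality,
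$$(1+u)^{p-2}\big(|\nabla u|^2-\chi u\nabla\varphi\cdot\nabla u\big)\ge\frac2{p^2}|\nabla v|^2-\chi^2(1+v^2)|\nabla\varphi|^2.$$
Hence
$$\frac2{p^2}\iint|\nabla v|^2\eta^2\le\chi^2\iint v^2\eta^2|\nabla\varphi|^2+Cr^3E(r).\tag{3.5}$$

Now apply Lemma 1(i) to $v\eta$. We have $\|v^2\eta^2\|_{6/5}\le(\int_{D_{6r}}u)^{5/6}\le Cr^{5/2}$, so
$$\iint v^2\eta^2|\nabla\varphi|^2\le32\iint|\nabla v|^2\eta^2+Cr^3E(r)+Cr^{7/2}.\tag{3.6}$$
Since $r^{1/2}\le E(r)$ and $2/p^2\ge8+50\chi^2$, inequalities (3.5) and (3.6) prove the lemma. ∎

We also need an energy bound at individual times.

**Lemma 4.** *For $r\le r_0$ and almost every $t\in I_r$,*
$$\frac1r\int_{D_r}|\nabla\varphi(t)|^2\le C\big(E(r)+\gamma(t)r^{3/2}\big).$$

*Proof.* For $r\le R\le r_0$ put
$$G(R)=\frac1R\int_{D_R}|\nabla\varphi(t)|^2,\qquad\omega(R)=\frac Rr E(r)+\gamma(t)R^{3/2}.$$
Take the harmonic replacement in $D_R$. By (2.2), (1.4), Lemma 2 and (3.2),
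$$\int|\nabla z|^2=\int(\chi\sigma+g-\xi)z\le\int_{D_R}(2\chi\sigma+2|g|+K)\le CR\,\omega(R).$$
By (2.3), there is a fixed $\kappa\in(0,1)$ such that
$$G(\kappa R)\le\tfrac12\kappa^{3/2}G(R)+C\omega(R).$$
Since $\omega(\kappa R)\ge\kappa^{3/2}\omega(R)$, it follows that
$$\frac{G(\kappa R)}{\omega(\kappa R)}\le\frac12\,\frac{G(R)}{\omega(R)}+C\qquad\text{whenever }\kappa R\ge r.$$
For $R\in(\kappa r_0,r_0]$ we have $G(R)\le C\gamma(t)\le C\omega(R)$. Iterating down to $R=r$ gives the claim. ∎

Define
$$a(r,t)=\frac1{r^3}\int_{D_r}\min\{r^2\sigma(t),1\},\qquad A(r)=\frac1{r^2}\int_{I_r}a(r,t)\,dt.$$
Clearly $a\le|B_1|<5$. By Lemma 2,
$$A(r)\le\sup_{t\in I_r}a(r,t)\le CE(r).\tag{3.7}$$

**Lemma 5.** *There are constants $\theta\in(0,1/2]$, $a_*\in(0,1)$ and $r_1\in(0,r_0/6]$ such that*
$$r\le r_1\ \text{ and }\ A(r)\le a_*\quad\Longrightarrow\quad E(\theta r)\le\tfrac12E(r).$$

*Proof.* Take the harmonic replacement in $D_r$ at each time. For $\Lambda\ge1$ let $\zeta=\min\{1,v/\Lambda\}$. Split $z=z\zeta+z(1-\zeta)$, and use the elliptic equation only on the second part:
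$$\int|\nabla z|^2=\int\nabla\varphi\cdot\nabla(z\zeta)+\int(g-\xi)z(1-\zeta)+\chi\int\sigma z(1-\zeta).$$

By (2.2), the first term is at most
$$\frac C\Lambda\int_{D_r}\big(|\nabla\varphi|^2+v^2|\nabla\varphi|^2+|\nabla v|^2\big).$$
The second is at most $\int_{D_r}(2|g|+K)\le C\gamma r^{5/2}$.

For the third, note that $\zeta=1$ where $u\ge(1+\Lambda)^{2/p}$. Hence $\sigma(1-\zeta)\le C_\Lambda r^{-2}\min\{u,1\}$, and the third term is at most
$$C_\Lambda r^{-2}\big(r^3a(r,t)\big)^{5/6}\|z\|_6\le\frac12\int|\nabla z|^2+C_\Lambda\,r\,a(r,t)^{5/3}.$$

Integrate over $I_r$. Use Lemma 3, the bound $a^{5/3}\le CE(r)a^{2/3}$ from (3.7), Jensen's inequality, and $r^{1/4}\le E(r)$. This gives
$$\frac1{r^3}\iint_{Q_r}|\nabla z|^2\le\varepsilon E(r),\qquad\varepsilon:=\frac C\Lambda+Cr^{1/4}+C_\Lambda A(r)^{2/3}.$$
For $\theta r\le s\le r$, inequality (2.3) and Lemma 4 now yield
$$e(s)\le C(s/r)^2E(r)+Cr^{1/2}+2\theta^{-3}\varepsilon E(r).$$
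For these $s$ we also have $(\theta r/s)s^{1/4}\le(\theta r)^{1/4}\le\theta^{1/4}E(r)$. The radii $s\ge r$ contribute $\theta E(r)$ to the supremum defining $E(\theta r)$. Therefore
$$E(\theta r)\le\big(C\theta^{1/4}+Cr^{1/4}+2\theta^{-3}\varepsilon\big)E(r).$$
Choose $\theta$ small, then $\Lambda$ large, and finally $a_*$ and $r_1$ small. ∎

### 3.3. Occupied scales force $\varphi$ towards $1$

Call $r\le r_1$ **occupied** if $A(r)>a_*$.

**Lemma 6.** *If $r$ is occupied, then for almost every $t\in[t_0-a_*r^2/10,\ t_0]$,*
$$\frac1{r^3}\int_{D_{6r}}w(t)^2\le C\,d(6r,t).$$

*Proof.* Since $a<5$ and $A(r)>a_*$, there is $t'\in I_r$ with $t'\le t_0-a_*r^2/10$ and $a(r,t')\ge a_*/2$. We first show that occupation persists after $t'$.

Let $y=\log(1+u/\epsilon)$ with $\epsilon>0$, and let $\eta$ be as in (T2). Then
$$\frac d{dt}\int y\eta^2=\int\Big(\nabla y-\frac{\chi u}{\epsilon+u}\nabla\varphi\Big)\cdot\big(\eta^2\nabla y-2\eta\nabla\eta\big)+\int\frac{r^2b}{\epsilon+u}\,\eta^2.$$
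By (1.2), $r^2b/(\epsilon+u)\ge-K(1+\sigma)$. Young's inequality gives, with $C$ independent of $\epsilon$,
$$\frac d{dt}\int y\eta^2\ge-C\int_{D_{6r}}\big(r^{-2}+|\nabla\varphi|^2+\sigma\big).$$
By concavity, $y\ge\log(1+1/\epsilon)\min\{u,1\}$. Using (3.4) and $E\le C_0$, we obtain for all $t\in[t',t_0]$
$$\int_{D_{6r}}y(t)\ge\Big(\frac{a_*}2\log(1+1/\epsilon)-C\Big)r^3.$$
Fix $\epsilon$ so that the bracket is at least $1$.

For this $\epsilon$ we have $y\le C\min\{u,\sqrt u\}=C(u\min\{u,1\})^{1/2}$. The Cauchy–Schwarz inequality and $\int_{D_{6r}}u\le Cr^3$ then give
$$\int_{D_{6r}}\min\{u(t),1\}\ge cr^3\qquad(t'\le t\le t_0).$$

Let $w_0$ be the mean of $w(t)$ over $D_{6r}$. Multiply $w_0^2\le2w^2+2(w-w_0)^2$ by $\min\{u,1\}$ and integrate. With the Poincaré inequality, this yields
$$\int_{D_{6r}}w^2\le C\int_{D_{6r}}\big(uw^2+r^2|\nabla w|^2\big)\le Cr^2\int_{D_{6r}}q,$$
where we used $w^2\le2w$ and $\chi>0$. ∎

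**Proposition 7.** *There is $\alpha\in(0,1]$ such that $E(r)\le Cr^\alpha$ for all $r\le r_0$, uniformly in $(x_0,t_0)$.*

*Proof.* By (3.7) there is a constant $\varepsilon_*>0$ such that $E(r)\le\varepsilon_*$ implies $A(r)\le a_*$. We claim that, for some constant $r_2>0$,
$$E(r)\le\varepsilon_*\quad\text{for at least one }r\in[r_2,r_1].\tag{3.8}$$
Given (3.8), Lemma 5 and induction give $E(\theta^kr)\le2^{-k}\varepsilon_*$ for all $k$. Together with (3.2), this proves the proposition, with $\alpha$ defined by $\theta^\alpha=1/2$.

To prove (3.8), fix an integer $n_0\ge1$ with $2^{-n_0}C_0\le\varepsilon_*$. We will choose $\kappa\in(0,\sqrt{a_*/10}\,)$, $n\in\mathbb N$ and $\rho\in(0,r_1]$, in this order. Consider the radii $\theta^j\rho$ for $0\le j<nn_0$, and put $s_0=\kappa\theta^{nn_0}\rho$.

If $n_0$ consecutive radii are unoccupied, Lemma 5 gives $E(\theta^j\rho)\le\varepsilon_*$ for some $j\le nn_0$, as required.

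Otherwise at least $n$ of the radii are occupied. For almost every $t\in I_{s_0}$, Lemma 6 applies to all of them. By Lemma 1(ii),
$$\sum_jd(6\theta^j\rho,t)\le C\big(1+\gamma(t)\rho^{3/2}\big).$$
Hence one radius $R=6\theta^j\rho$, possibly depending on $t$, satisfies
$$\frac1{R^3}\int_{D_R}w(t)^2\le\frac Cn\big(1+\gamma(t)\rho^{3/2}\big).$$
Splitting the heat kernel integral at $|y-x_0|=R$ gives
$$(P_{2\kappa^2R^2}w^2)(x_0)\le\frac C{\kappa^3R^3}\int_{D_R}w^2+C\kappa.$$

Let $s\le s_0$, so that $s\le\kappa R$. Apply Lemma 1(ii) to the single radius $s$, with $\kappa R$ in place of $\rho$:
$$d(s,t)\le C\kappa+\frac C{\kappa^3n}+\frac C{\kappa^3}\,\gamma(t)\rho^{3/2}.$$
The radius $R$ no longer appears. Averaging over $t\in I_s$ gives
$$e(s)\le C\kappa+\frac C{\kappa^3n}+C_{\kappa,n}\,\rho^{1/2}\qquad(\kappa s_0\le s\le s_0).$$
The radii $s\ge s_0$ contribute at most $\kappa C_0$ to $E(\kappa s_0)$. Consequently
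$$E(\kappa s_0)\le C\kappa+\frac C{\kappa^3n}+C_{\kappa,n}\,\rho^{1/4}.$$
Choose $\kappa$, then $n$, then $\rho$ so that the right side is at most $\varepsilon_*$. These choices do not depend on $(x_0,t_0)$ or on the solution. This proves (3.8) with $r_2=\kappa s_0$. ∎

### 3.4. From the subcritical bound to boundedness

Lemma 2, Proposition 7 and the mass bound give
$$\int_{\Omega\cap B_r(x)}\sigma(t)\le Cr^{1+\alpha}\qquad(x\in\overline\Omega,\ r>0,\ T/2\le t\le T).$$
By (T1), $\|P_s\sigma(t)\|_\infty\le Cs^{\alpha/2-1}$ for $s\le1$.

Fix $t$ and let $U=\int_0^sP_{s'}\sigma\,ds'$. Then $0\le U\le\ell:=Cs^{\alpha/2}$, $\partial_nU=0$ and $-\Delta U=\sigma-P_s\sigma$. For $f\in V$,
$$\int\frac{-\Delta U}{\ell+U}\,f^2=\int\Big(\frac{2f\,\nabla f\cdot\nabla U}{\ell+U}-\frac{f^2|\nabla U|^2}{(\ell+U)^2}\Big)\le\int|\nabla f|^2.$$
Therefore
$$\int\sigma f^2\le Cs^{\alpha/2}\int|\nabla f|^2+Cs^{\alpha/2-1}\int f^2\qquad(0<s\le1).\tag{3.9}$$

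Now take $f=\sigma^6$ and $Y=1+\int\sigma^{12}$. Testing the equation for $\sigma$ with $12\sigma^{11}$ gives
$$Y'+\tfrac{11}3\|\nabla f\|_2^2\le11\chi\int(-\Delta\varphi)f^2+CY.$$
Here $-\Delta\varphi\le\chi\sigma+|g|+\xi_-$. The term containing $\sigma$ is absorbed by (3.9) with a small fixed $s$. By (T4), $\|\xi_-\|_6\le C\gamma$, so
$$\int(|g|+\xi_-)f^2\le C\gamma\,\|f\|_2\|f\|_3\le C\gamma\,\|f\|_2\|f\|_V.$$
Thus $Y'+\|f\|_V^2\le C\gamma^2Y$.

We have $\|\sigma\|_{12}\le\|\sigma\|_1^{2/35}\|\sigma\|_{36}^{33/35}$ and $\|\sigma\|_{36}^{12}\le C\|f\|_V^2$. Hence
$$Y'+cY^{35/33}\le C\gamma^2Y\qquad\text{on }[T/2,T].$$
The function $\tilde Y=Y\exp(-C\int_{T/2}^t\gamma^2)$ satisfies $\tilde Y'\le-c\tilde Y^{35/33}$. So $Y\le C$ on $[3T/4,T]$, whatever the value of $Y(T/2)$.

By (T4), $\nabla\varphi$ is now bounded in $L^3(3T/4,T;L^\infty)$. Duhamel's formula, (T1) and $b\le K(1+\sigma)$ give
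$$\|\sigma(T)\|_\infty\le C+C\int_{3T/4}^T\Big[(T-t)^{-5/8}\|\nabla\varphi\|_\infty+(T-t)^{-1/8}\Big]\,\|1+\sigma\|_{12}\,dt.$$
The right side is bounded by Hölder's inequality, since $\frac58\cdot\frac32<1$. Theorem B is proved. ∎

## 4. Proof of Theorem A

The hypotheses are invariant under changing the signs of $\varphi,\mu,\xi,\chi$, so we assume $\chi>0$. The mean of $\varphi$ satisfies $\bar\varphi'+m\bar\varphi=\bar h$. By (H2) there is $\delta\in(0,1)$, depending only on $\bar\varphi_0$ and $S$, such that
$$|\bar\varphi(t)|\le1-\delta\quad\text{for all }t.\tag{4.1}$$
By (1.2), $\frac d{dt}\|\sigma\|_1\le K(|\Omega|+\|\sigma\|_1)$. So the mass is bounded on bounded time intervals.

### 4.1. The energy estimate and part (b)

Consider a bounded solution on an interval where $\|\sigma\|_1\le M$. Constants may now depend on $M$, $\delta$ and the coefficients.

Taking $k=\bar\varphi+\delta\operatorname{sign}\xi$ in (2.1) gives $\xi(\varphi-\bar\varphi)\ge\delta|\xi|-K$. Test the equation for $\mu$ with $\varphi-\bar\varphi$, and then with $1$. This yields
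$$\|\nabla\varphi\|_2^2+\|\xi\|_1+\|\mu\|_V\le C(1+\|\nabla\mu\|_2).\tag{4.2}$$

Put $Z=\log(1+\sigma)-\chi\varphi$ and
$$
\begin{aligned}
\mathcal E&=\int\Big[\tfrac12|\nabla\varphi|^2+F(\varphi)-\tfrac\lambda2\varphi^2+(1+\sigma)\log(1+\sigma)-\sigma-\chi\sigma\varphi\Big],\\
\mathcal D&=\int\Big[\mathfrak m|\nabla\mu|^2+(1+\sigma)|\nabla Z|^2\Big].
\end{aligned}
$$
Since $-\Delta\varphi+\xi\in L^2(J;V)$, the chain rule for convex functionals applies [8, Lemma 4.1]. It states that $\int(\frac12|\nabla\varphi|^2+F(\varphi))$ is absolutely continuous, with derivative $\langle\varphi_t,-\Delta\varphi+\xi\rangle$. Hence $\mathcal E'=\langle\varphi_t,\mu\rangle+\langle\sigma_t,Z\rangle$. Using
$$\nabla\sigma-\chi\sigma\nabla\varphi=(1+\sigma)\nabla Z+\chi\nabla\varphi,\tag{4.3}$$
we get
$$\mathcal E'+\mathcal D=-\chi\int\nabla\varphi\cdot\nabla Z+\int S\mu+\int bZ.$$

The functions $e^Z$ and $1+\sigma$ are comparable. Sobolev's inequality for $e^{Z/2}$ therefore gives $\|1+\sigma\|_3\le C(1+\mathcal D)$. Interpolating with the mass bound,
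$$\int(1+\sigma)^{4/3}\le C(1+\mathcal D)^{1/2}.$$
Together with (4.2), this implies $-C\le\mathcal E\le C(1+\mathcal D)^{1/2}$. Also, by (1.2),
$$bZ\le C(1+\sigma)^{4/3}-\tfrac12b_-\log(1+\sigma).$$
By (4.2), the other two terms on the right of the energy identity are at most $C(1+\mathcal D)^{3/4}$. We conclude that
$$\mathcal E'+c\,\mathcal E^2+\tfrac12\mathcal D+\tfrac12\int b_-\log(1+\sigma)\le C.\tag{4.4}$$

In the setting of (b), the quadratic term gives $\mathcal E(t-\tau/2)\le C/\tau$, regardless of $\mathcal E(t-\tau)$. Integrating (4.4) and using (4.2) then bounds $\mu$ in $L^2(t-\tau/2,t;V)$. Theorem B, applied on $[t-\tau/2,t]$ with $g=\mu+\lambda\varphi$ and a larger $K$, proves (b). ∎

### 4.2. Part (a)

**Local existence.** Let $k=\|\sigma_0\|_\infty+1$. Let $\hat\varphi$ and $\hat\sigma$ denote the truncations of $\varphi$ to $[-1,1]$ and of $\sigma$ to $[0,k]$. On the time interval $(0,1)$ consider
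$$
\begin{aligned}
\varphi_t&=\operatorname{div}(\mathfrak m(\hat\varphi,\hat\sigma)\nabla\mu)-m\varphi+h(\hat\varphi,\hat\sigma),\\
\mu&=\nu-\lambda\varphi-\chi\hat\sigma,\qquad\nu=-\Delta\varphi+F_\epsilon'(\varphi),\\
\sigma_t&=\Delta\sigma-\chi\operatorname{div}(\hat\sigma\nabla\varphi)+b(\hat\varphi,\hat\sigma).
\end{aligned}
$$
We use the Galerkin scheme based on Neumann eigenfunctions. Its projections do not increase the Dirichlet integral, and (4.1) still holds.

Since $F_\epsilon$ is convex and $0\le F_\epsilon\le F$, inequality (2.1) holds for $F_\epsilon$. Testing the equation for $\nu$ with $\varphi-\bar\varphi$ therefore gives
$$|\bar\nu|\le C\|F_\epsilon'(\varphi)\|_1\le C\big(1+\|\nabla\nu\|_2\|\nabla\varphi\|_2\big).$$
Test the first equation with $\nu$ and the last with $\sigma$. With constants depending on $k$,
$$
\begin{aligned}
\frac d{dt}\int\big(\tfrac12|\nabla\varphi|^2+F_\epsilon(\varphi)\big)+c\|\nabla\nu\|_2^2&\le C\big(1+\|\nabla\varphi\|_2^2+\|\nabla\sigma\|_2^2\big),\\
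\frac d{dt}\|\sigma\|_2^2+\|\nabla\sigma\|_2^2&\le C\big(1+\|\sigma\|_2^2+\|\nabla\varphi\|_2^2\big).
\end{aligned}
$$
Add a large multiple of the second inequality to the first and apply Grönwall's lemma. This bounds $\varphi$ in $L^\infty(V)$, the functions $\nu,\mu,\sigma$ in $L^2(V)$, and hence $\varphi_t,\sigma_t$ in $L^2(V')$.

By the Aubin–Lions lemma, a subsequence of $(\varphi,\sigma)$ converges strongly in $L^2$, so we can pass to the Galerkin limit for fixed $\epsilon$. The resulting bounds are independent of $\epsilon$, because $F_\epsilon(\varphi_0)\le K$. Moreover
$$\|\Delta\varphi\|_2^2+\|F_\epsilon'(\varphi)\|_2^2\le\|\nu\|_2^2.$$
We may thus let $\epsilon\to0$ in the same way. By maximal monotonicity, the weak limit $\xi$ of $F_\epsilon'(\varphi)$ belongs to $\partial F(\varphi)$.

Testing with $\sigma_-$ shows that $\sigma\ge0$, since $b(\varphi,0)\ge0$. By (T4), $\|\nabla\varphi\|_{L^3(0,1;L^\infty)}\le C$. Duhamel's formula gives
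$$\|\sigma(t)\|_\infty\le\|\sigma_0\|_\infty+C\int_0^t\big[(t-s)^{-1/2}\|\nabla\varphi(s)\|_\infty+1\big]\,ds\le\|\sigma_0\|_\infty+Ct^{1/6}.$$
So $\sigma\le k$ on some interval $[0,T_0]$, where we have a bounded solution of (1.1). The time $T_0\in(0,1]$ depends on the initial data only through $\delta$ and upper bounds for $\|\sigma_0\|_\infty$ and $\|\varphi_0\|_V$.

**Continuation.** Repeat the construction from the endpoint of each interval. Suppose the endpoints accumulate at some $T^*<\infty$. The mass is bounded on $[0,T^*)$. So (4.4) bounds $\|\varphi(t)\|_V$ there, and part (b) bounds $\|\sigma(t)\|_\infty$ on $[T_0,T^*)$. The step lengths are then bounded below, a contradiction. ∎

### 4.3. Part (c)

Take the solutions from (a) with data $(\varphi_0,\min\{\sigma_0,n\})$. Their masses and initial energies are bounded uniformly in $n$. By (4.4), on each $[0,T]$,
$$\sup_t\mathcal E+\int_0^T\mathcal D+\int_0^T\!\!\int b_-\log(1+\sigma_n)\le C.\tag{4.5}$$
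In particular, $\varphi_n$ is bounded in $L^\infty(0,T;V)\cap H^1(0,T;V')$.

By (b), $\sigma_n$ is uniformly bounded on $\Omega\times[\tau,T]$. Testing with $\sigma_n$ and using (T4) then bounds all the norms in (1.3) on $[\tau,T]$. The Aubin–Lions lemma and a diagonal argument give a limit that is a bounded solution on every such interval. Also $\varphi_n\to\varphi$ in $C([0,T];L^2)$, so $\varphi_0$ is attained.

By (4.2) and (4.3), the $L^1$ norm of the flux of $\sigma_n$ is at most $C(1+\mathcal D)^{1/2}$. Split $b_-$ at the level $\sigma_n=L>1$ and use (4.5). For $\psi\in C^1(\overline\Omega)$ this gives
$$\Big|\int(\sigma_n(t)-\sigma_n(0))\psi\Big|\le\|\psi\|_{C^1}\Big(Ct^{1/2}+C_Lt+\frac C{\log L}\Big).$$
Let $n\to\infty$, then $t\to0$, then $L\to\infty$. The entropy bound in (4.5) makes the family $\sigma(t)$ uniformly integrable, so $\sigma(t)\rightharpoonup\sigma_0$ in $L^1$. ∎

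### 4.4. Part (d)

Let $\mathfrak m\equiv1$. For nonlinear $S$, two solutions need not have the same mean. Subtracting the mean from their difference produces the term $(\bar\varphi_1-\bar\varphi_2)\int(\xi_1-\xi_2)$, which has no quadratic bound. We instead subtract a multiple of a function supported where both solutions are away from $\pm1$.

**Lemma 8.** *Let $0\le\vartheta\in C_c^\infty(-1,1)$. Consider two bounded solutions on $J=[t_1,t_2]$ with*
$$\int\vartheta(\varphi_1)\vartheta(\varphi_2)\ge c_0>0\quad\text{on }J.$$
*Then their differences $\varphi=\varphi_1-\varphi_2$ and $\sigma=\sigma_1-\sigma_2$ satisfy*
$$\sup_J\big(\|\varphi\|_{V'}^2+\|\sigma\|_2^2\big)+\int_J\big(\|\nabla\varphi\|_2^2+\|\nabla\sigma\|_2^2\big)\le C\big(\|\varphi(t_1)\|_{V'}^2+\|\sigma(t_1)\|_2^2\big).$$
*The constant depends on the solutions only through $c_0$ and the norms in (1.3).*

*Proof.* Write $\mu$, $\xi$ and $S$ for the corresponding differences. Let $\zeta$ be $\vartheta(\varphi_1)\vartheta(\varphi_2)$ divided by its mean. Then $\bar\zeta=1$ and $\|\zeta\|_\infty+\|\zeta\|_V\le C$. Since $F'$ is Lipschitz on $\operatorname{supp}\vartheta$,
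$$|\xi|\,\zeta\le C|\varphi|.\tag{4.6}$$

The chain rule gives
$$\langle\partial_t[\vartheta(\varphi_1)\vartheta(\varphi_2)],f\rangle=\langle\partial_t\varphi_1,\vartheta'(\varphi_1)\vartheta(\varphi_2)f\rangle+\langle\partial_t\varphi_2,\vartheta(\varphi_1)\vartheta'(\varphi_2)f\rangle.$$
By (T4), $\nabla\varphi_i\in L^3(J;L^\infty)$, so $\zeta_t\in L^1(J;V')$. Since $\varphi_i\in L^\infty(J;V)$ and $H^2\subset L^\infty$, we also have
$$|\langle\zeta_t,f\rangle|\le C\beta\,\|f\|_{H^2},\qquad\beta:=\|\partial_t\varphi_1\|_{V'}+\|\partial_t\varphi_2\|_{V'}\in L^2(J).$$

Put $X=\varphi-\bar\varphi\zeta$, which has mean zero. Let $\mathcal N$ be the inverse of the Neumann operator $-\Delta$ on mean-zero functions, and let $\|X\|_*^2=\int X\,\mathcal NX$. Then $\|X\|_*^2+\bar\varphi^2$ is equivalent to $\|\varphi\|_{V'}^2$. We have
$$|\bar\varphi'|+\|S\|_2\le C(\|\varphi\|_2+\|\sigma\|_2),\qquad\|\mathcal NX\|_{H^2}\le C\|X\|_2.$$
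Testing the equation for $\varphi$ with $\mathcal NX$ gives
$$
\begin{aligned}
\frac12\frac d{dt}\|X\|_*^2+\int\mu X&=\int(S-\bar\varphi'\zeta)\,\mathcal NX-\bar\varphi\,\langle\zeta_t,\mathcal NX\rangle\\
&\le C\big(\|\varphi\|_2+\|\sigma\|_2+\beta|\bar\varphi|\big)\|X\|_2.
\end{aligned}
$$
By monotonicity, $\xi\varphi\ge0$. With (4.6) this gives $\int\xi X\ge-C|\bar\varphi|\,\|\varphi\|_2$. Hence
$$\int\mu X\ge\tfrac12\|\nabla\varphi\|_2^2-C\big(\bar\varphi^2+\|X\|_2^2+\|\sigma\|_2^2\big).$$
Now use $\|\varphi\|_2\le\|X\|_2+C|\bar\varphi|$ and $\|X\|_2^2\le\|X\|_*(\|\nabla\varphi\|_2+C|\bar\varphi|)$. We obtain
$$\frac d{dt}\big(\|X\|_*^2+\bar\varphi^2\big)+\tfrac12\|\nabla\varphi\|_2^2\le C(1+\beta^2)\big(\|X\|_*^2+\bar\varphi^2+\|\sigma\|_2^2\big).$$

The difference of the chemotactic fluxes is $\chi(\sigma\nabla\varphi_1+\sigma_2\nabla\varphi)$. Since both $\sigma_i$ are bounded, testing with $\sigma$ gives
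$$\frac d{dt}\|\sigma\|_2^2+\|\nabla\sigma\|_2^2\le C\big(1+\|\nabla\varphi_1\|_\infty^2\big)\|\sigma\|_2^2+C\|\nabla\varphi\|_2^2.$$
Add a small multiple of this inequality to the previous one and apply Grönwall's lemma. ∎

**Uniqueness.** Choose $\vartheta=1$ on $[-1+\delta,1-\delta]$. The essential range of an $H^1$ function on a connected domain is an interval containing its mean. By (4.1), every bounded solution therefore satisfies
$$\int\vartheta(\varphi(t))^2>0\quad\text{for every }t.\tag{4.7}$$
If two solutions agree at a time $t_1$, then by continuity in $L^2$ the hypothesis of Lemma 8 holds on some $[t_1,t_2]$. So they agree on that interval. The set of times at which they agree is closed, and uniqueness follows.

**Regularity.** Fix $0<\tau<T$, and choose a time in $(0,\tau/2)$ at which $\sigma\in V$. From that time on, $y=\sigma$ solves the linear Neumann problem
$$y_t-\Delta y+\chi\nabla\varphi\cdot\nabla y=b-\chi\sigma\Delta\varphi.\tag{4.8}$$
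Its drift lies in $L^2(L^\infty)$ and its right side in $L^2(L^2)$. Weak solutions of this problem are unique by Grönwall's lemma. Testing its Galerkin approximations with $-\Delta y$ shows that $\sigma\in L^\infty(V)\cap L^2(W)\cap H^1(L^2)$ on $[\tau/2,T]$.

Hence there is $t_1\in(\tau/2,\tau)$ at which $(\varphi,\sigma)$ is differentiable with values in $V'\times L^2$. Apply Lemma 8 on $[t_1,T]$ to the solution and its time translate by $s$. By (4.7) and continuity, the constants are uniform for small $s>0$. Dividing by $s^2$ and letting $s\to0$ gives
$$\varphi_t\in L^\infty(V')\cap L^2(V),\qquad\sigma_t\in L^\infty(L^2)\cap L^2(V)\qquad\text{on }[t_1,T].$$
The first equation of (1.1) and (4.2) then give $\mu\in L^\infty(V)$. By (T4), $\varphi\in L^\infty(W^{2,6})$ and $\xi\in L^\infty(L^6)$. Elliptic regularity in (4.8) gives first $\sigma\in L^\infty(W)$ and then $\sigma\in L^2(W^{2,6})$. Theorem A is proved. ∎

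### 4.5. Proof of the Corollary

The setting of [6] has $\mathfrak m\equiv1$, $S=0$, the Flory–Huggins potential, and $b$ equal to $\sigma$ times a bounded Lipschitz function of $(\varphi,\sigma)$. So (H1)–(H3) hold.

A strong solution in [6] has the regularity of $\varphi,\mu,\xi$ listed in Theorem A(d), up to $t=0$, together with
$$\sigma\in L^\infty(L^\infty)\cap W^{1,4}(L^3)\cap L^4(W^{2,3}).$$
The local strong solution is a bounded solution, so it coincides with our global solution on its interval of existence. Away from $t=0$, our solution has the required regularity by Theorem A(d) and the embedding $L^\infty(L^2)\cap L^2(L^6)\subset L^4(L^3)$. It is therefore strong on every $[0,T]$.

Finally, [6, Theorem 2.6] states that a very weak solution equals a strong solution with the same data for as long as the latter exists. ∎
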